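\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bO}{\boldsymbol\Omega}

\begin{document}

\title{An Exact Confinement Criterion from Gauge Violation Spectroscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adding a bare matter particle to a synthetic gauge theory violates the Gauss law at one site. From three one-dimensional $U(1)$ models, Qi and Zheng proposed that the resulting spectrum is a delta function when charges are confined and has a finite width when they are free. We replace this proposal by a necessary and sufficient criterion. It is proved for gapped lattice theories with finite-dimensional local Hilbert spaces, in any dimension and for any compact gauge group. The spectrum is discrete in a window of width exactly $\min(\gamma,I)$ above its threshold, where $\gamma$ is the physical gap and $I$ is the energy needed to liberate a charge. In a confining theory no local control field changes this width. In a deconfined theory a local control closes the window, and the critical strength is exactly $I/2$. We prove confinement for every qudit chain with a unique gapped vacuum, and at strong coupling in every dimension. For the quantum link model we also derive the heavy-mass line shape.
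\end{abstract}

\maketitle

Whether a charge can be isolated is among the first questions asked of a gauge theory. It is hard to answer when the matter is dynamical, because strings break and Wilson loops obey a perimeter law in every phase. Quantum simulators now realize gauge fields coupled to matter in one and two dimensions~\cite{Yang,Zhang,Meth}, so a test of confinement that uses only local operations is of practical interest.

A simulator has a resource for such a test: its Hilbert space contains sectors with static gauge charges. Qi and Zheng~\cite{QZ} observed that ordinary single-particle spectroscopy excites these sectors, and that the resulting gauge violation spectrum is independent of momentum. In two bosonized models and a 20-site quantum link model they found a sharp line under confinement and a broad spectrum under deconfinement. They suggested, without a derivation, that this extends to higher dimensions and non-Abelian groups.

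A Euclidean counterpart is the criterion of Bricmont and Fr\"ohlich~\cite{BF}, which compares pure exponential and Ornstein--Zernike decay of a Wilson line. For the $\mathbb Z_2$ Higgs model, Forsstr\"om proved the former in perturbative Higgs and confinement regimes, and the latter when the inverse gauge coupling grows with the length of the line~\cite{Forsstrom}. Such tests have a known weakness: a free charge can also bind to a static source. Fredenhagen and Marcu instead characterized deconfinement by the existence of charged states of finite energy, and tested it with long strings~\cite{FM}. Strong impurities in gapped spin systems have been treated rigorously for weakly coupled or frustration-free models~\cite{HTW,BDDF}, where the results concern the ground state far from the impurity. To our knowledge, no general equivalence between free charges and a local spectrum has been established.

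In this paper, we prove such an equivalence. We first locate the exact energy at which the gauge violation spectrum stops being discrete. We then show that the response of this energy to a local control field decides whether free charges exist. Neither result uses a small parameter. Finally, we prove confinement in two classes of models and apply the results to the quantum link model. All proofs are in the supplementary material.

\textit{Concept.} Consider matter and link variables with finite-dimensional Hilbert spaces on $\mathbb Z^d$. A compact group $G$ acts by finite-range unitaries $G_x(g)$, which commute at different vertices. Let $P_x=\int dg\,G_x(g)$ be the Gauss projector. The Hamiltonian $H=\sum_xh_x$ has finite-range gauge-invariant terms, and the model is periodic. The variables may be arbitrary qudits. Fermions are also allowed if fermion parity is a constant gauge transformation, as for fundamental fermions of $\mathbb Z_2$, $SU(2)$ or $U(N)$.

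We work in infinite volume. The vacuum $\varphi_0$ is a pure periodic ground state with $\varphi_0(P_x)=1$. Local operators acting on its vector $\Omega$ generate a Hilbert space $\cH$, on which $H\ge0$ and $H\Omega=0$. A protection term proportional to $\sum_x(1-P_x)$ may be included in $H$, since it only shifts each sector by a constant. In the physical sector $\cK_0$, where all $P_x=1$, let $\cN$ be the spectrum of $H$ orthogonal to $\Omega$. We assume a gap,
\begin{equation}
0<\gamma=\inf\cN<\infty .
\end{equation}

The probe prepares $\psi=\Psi_0^\dag\Omega$ or $\psi=\Psi_0\Omega$, where $\Psi_0$ is a matter field at the origin. This vector lies in a sector $\cK$ in which $P_x=1$ for $x\ne0$, and $G_0(g)$ acts as a multiple of one irreducible representation. Any nonzero $\psi\in\cK$ will do below.

We allow the spectrum to be recorded in the presence of a \emph{control} $V$, switched on together with the probe. A control is a gauge-invariant Hermitian local operator, or a norm limit of such operators. A potential on the probed site is an example. With $H_V=(H+V)|_\cK$, the measured spectrum is the measure $\mu_V$ in
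\begin{equation}
\langle\psi|e^{-iH_Vt}|\psi\rangle=\int e^{-i\omega t}\,d\mu_V(\omega).
\end{equation}
The case $V=0$ is the spectrum of Ref.~\cite{QZ}. Controls also describe an ambiguity of the simulator. Gauge-invariant local terms $\sum_x(1-P_x)O_x$ leave the physical theory unchanged, but act on $\cK$ as a control. A valid criterion must not depend on them.

We define the threshold and the \emph{line window} by
\begin{equation}
E_V=\inf\sigma(H_V),\qquad \Delta_V=\inf\ess(H_V)-E_V .
\end{equation}
The essential spectrum $\ess$ consists of accumulation points of the spectrum, including any continuum, and infinitely degenerate levels. Below $E_V+\Delta_V$, therefore, $\mu_V$ is a sum of isolated delta functions.

To define confinement we follow Ref.~\cite{FM} and send a compensating charge to infinity. A state is called \emph{normal} if it is given by a density matrix on $\cH$, and \emph{singular} if it has no normal component. Singular states lie in other superselection sectors than the vacuum, so they carry free charges. Set
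\begin{equation}
\Sigma_V=\inf_{(\rho_n)}\ \liminf_{n\to\infty}\tr(\rho_nH_V),\qquad I_V=\Sigma_V-E_V .
\label{Sigma}
\end{equation}
The infimum runs over density matrices on $\cK$ whose local expectation values converge to those of a singular state. We call $I=I_0$ the ionization energy, and say that the theory \emph{confines} if $I=\infty$. Both $E_V$ and $\Sigma_V$ move by at most $\|V\|$ from their values at $V=0$, so confinement is independent of the control.

For example, the $\mathbb Z_2$ theory at its toric code point has $I<\infty$. A string from the origin to a distant particle has an energy independent of its length. In the limit it leaves a nontrivial electric flux through every large surface.

\textit{Lines and Continuum.} Our first result relates the gauge violating sector to the physical one. Write $\sigma_{\rm p}$ for the set of eigenvalues.

\textbf{Theorem 1.} \emph{For every control $V$,}
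\begin{gather}
\sigma(H_V)+\cN\subset\ess(H_V),\label{inc1}\\
\ess(H_V)\subset\big(\sigma_{\rm p}(H_V)+\cN\big)\cup[\Sigma_V,\infty),\label{inc2}\\
\Delta_V=\min\{\gamma,I_V\}.\label{window}
\end{gather}

In a confining theory, $E_V$ is thus always an isolated level of finite degeneracy, and $\ess(H_V)=\sigma_{\rm p}(H_V)+\cN$. Every continuum is a sideband, made of a bound state of the static charge and a neutral excitation far away. The essential spectrum starts exactly $\gamma$ above the threshold. Any continuous weight below $E_V+\gamma$ proves that free charges exist.

Theorem 1 is an analogue of the Hunziker--van Winter--Zhislin theorem for atoms~\cite{RS} and of its version for particles coupled to a free massive field~\cite{DG}. Here the medium is interacting, and no particle description of it is assumed.

\textit{Confinement Criterion.} One spectrum need not decide the question, because a tightly bound free charge has $I>\gamma$ and also gives $\Delta_0=\gamma$. Moreover, a selection rule may hide levels from the probe. Varying the control removes both problems. We call a property \emph{generic} if it holds on a countable intersection of open dense sets of controls. Such a set is dense.

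\textbf{Theorem 2.} \emph{(a) For every $v\ge0$,}
\begin{equation}
\inf_{\|V\|\le v}\Delta_V=\min\big\{\gamma,\ \max(I-2v,0)\big\}.
\label{master}
\end{equation}
\emph{If $v>I/2$, some control with $\|V\|\le v$ has $\Delta_V=0$.}

\emph{(b) Fix a nonzero probe $\psi\in\cK$. For generic $V$, the support of $\mu_V$ is $\sigma(H_V)$, and its set of accumulation points is $\ess(H_V)$.}

By (b), $\Delta_V$ is generically the distance from the bottom of the measured spectrum to its first non-isolated point. Since $\Delta_V$ is continuous in $V$, strictly local controls give the same infimum in Eq.~(\ref{master}). We arrive at the criterion:

\emph{A gapped theory confines if and only if its line window is the same for all local controls. The window is then the physical gap. Otherwise the window can be closed, and the infimum of the control strengths that close it is $I/2$.}

A control can unbind a charge by raising its bound states by $v$ and lowering the ionized states by $v$. Equation~(\ref{master}) says that this gain of $2v$ is always attainable, to any accuracy. That an impurity can bind or release an anyon is known in particular models~\cite{BDDF,WN}. The theorem shows that some control exposes free charges whenever they exist.

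\textit{Confining Models.} The condition $I=\infty$ can be verified without solving the model.

\textbf{Theorem 3.} \emph{A qudit theory confines in each of the following cases.}

\emph{(a) $d=1$, and $\varphi_0$ is the only periodic state of minimal energy density that obeys the Gauss law.}

\emph{(b) $d$ is arbitrary and $H=H^{(0)}+H^{(1)}$, with both parts gauge invariant. Here $H^{(0)}$ is a sum of single-site and single-link terms with nondegenerate ground states, whose product obeys the Gauss law. The terms of $H^{(1)}$ are smaller than a positive constant that depends only on $H^{(0)}$ and on their range. The vacuum is a limit of ground states on tori.}

Case (b) is the regime of strong coupling and heavy matter. There the assumed properties of the vacuum, including the gap, follow from the proof. Case (a) holds at any coupling. It is a lattice relative of M\"uger's result on the absence of localized sectors in massive $(1+1)$-dimensional field theory~\cite{Mueger}.

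Taking $G$ trivial gives a statement about ordinary spin chains. If a periodic chain has a unique gapped ground state, then an impurity of any strength has a ground state in $\cH$, and the essential spectrum starts exactly one bulk gap above it.

\textit{Quantum Link Model.} The model of Refs.~\cite{Yang,Zhang,QZ} has hard-core matter with $n_j=\Psi_j^\dag\Psi_j$ and spin-$1/2$ links:
\begin{align}
H={}&J\sum_j\big(\Psi_{j+1}^\dag S^-_{j,j+1}\Psi_j^\dag+{\rm h.c.}\big)+M\sum_jn_j\notag\\
&+\chi\sum_j(-1)^jS^z_{j,j+1}.
\label{QLM}
\end{align}
Its gauge charge is $Q_j=S^z_{j-1,j}+S^z_{j,j+1}+n_j$, and absorption probes the sector $Q_0=1$. Theorem 3(b) proves confinement for small $J$ when $M>0$ and $\chi\ne0$. It also applies for small $J$ when $M<0$ and $\chi=0$, after adding the sector constant $\frac12|M|\sum_jQ_j$.

For this model Theorem 3(a) has a converse, proved in the supplement. Wherever our assumptions on the vacuum hold, the model confines if and only if that vacuum is unique in the sense of Theorem 3(a).

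For heavy matter we can find the whole line shape. Put $\Gamma=J^2/2M$ and $\chi=\kappa\Gamma$ with $\kappa\ge0$. Add to Eq.~(\ref{QLM}) the term $(b-1)\Gamma\sum_jQ_jn_j$, which vanishes on physical states. The original model has $b=1$.

\textbf{Theorem 4.} \emph{Let $M>0$. Take as vacuum any stationary state of period two with the least energy density among those obeying the Gauss law. As $J/M\to0$ at fixed $\kappa$ and $b$, the absorption spectrum in the variable $z=(\omega-M)/\Gamma$ converges weakly to the spectral measure at $|0\rangle$ of}
\begin{align}
h={}&-\sum_{k\ge0}\big(|k+1\rangle\langle k|+{\rm h.c.}\big)+b|0\rangle\langle0|\notag\\
&+2\kappa\sum_{k\ge0}k|k\rangle\langle k|.
\label{heff}
\end{align}
\emph{For $\kappa>0$ this measure is discrete. For $\kappa=0$ it has density}
\begin{equation}
\frac{\sqrt{4-z^2}}{2\pi(1-bz+b^2)},\qquad |z|<2,
\label{shape}
\end{equation}
\emph{and, if $|b|>1$, also a line of weight $1-b^{-2}$ at $z=b+b^{-1}$.}

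Hopping in a linear potential is the familiar description of heavy mesons~\cite{SL}. Theorem 4 justifies it for this spectrum in the infinite many-body system. At $b=1$ and $\kappa=0$, the broad deconfined spectrum of Ref.~\cite{QZ} has limiting width $2J^2/M$ and shape $(2\pi)^{-1}\sqrt{(2+z)/(2-z)}$.

The same formula shows why a control is needed. For large $|b|$, the \emph{same deconfined physical theory} puts almost all of its weight in one line. That line merges with the continuum at $|b|=1$. For $\kappa>0$, the limiting spectrum stays discrete for every $b$.

\textit{Summary.} We have turned gauge violation spectroscopy into a necessary and sufficient test for free charges, valid in any dimension and for non-Abelian groups. The signature of confinement is a line window that no local control can change.

The scope is as follows. Confinement here means the absence of all finite-energy charged sectors. Free kinks and fluxes therefore count as charges, and complete Higgs screening counts as confinement, in line with Ref.~\cite{FS}. A closed window may show accumulating lines instead of a band, since we do not assume that charges are mobile. The proof of Theorem 2 fixes the strength of the optimal control but does not bound its range. Gapless phases and infinite-dimensional local spaces, including the two continuum models of Ref.~\cite{QZ}, are not covered.

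\begin{widetext}

\section{Setting and Tools}

In this supplementary material we collect the standard facts that we need, and then prove the four theorems in order.

Let $\fA$ be the norm closure of the local operators, whose elements we call quasi-local. It is separable, and it acts irreducibly on $\cH$ because $\varphi_0$ is pure. Convergence of states means convergence on each element of $\fA$. Every sequence of states has a convergent subsequence. Translations are always by periods of the model, and $A_y$ is the translate of $A$ by $y$. The Haar average over all gauge transformations is denoted by $\mathbb E$. It is a contraction and maps local operators to local operators. The following facts follow from Refs.~\cite{BR,Takesaki} as indicated.

(T1) Every state is uniquely the sum of a normal and a singular positive functional. Both classes are preserved by automorphisms of $\fA$ that are implemented by unitaries on $\cH$. A state is singular exactly when its Gelfand--Naimark--Segal (GNS) representation is disjoint from the vacuum representation. Every density matrix in that representation then defines a singular state.

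(T2) If $\varphi$ is singular, $\Pi$ is a finite-rank projector on $\cH$ and $\delta>0$, there is a local operator $F$ with
\begin{equation}
0\le F\le1,\qquad\|(1-F)\Pi\|\le\delta,\qquad\varphi(F)\le\delta .
\label{sep}
\end{equation}
Indeed, disjointness puts $1\oplus0$ in the strong closure of $\fA$ in the sum of the two representations, and Kaplansky's density theorem applies.

(T3) Every bounded gauge-invariant Hermitian operator on $\cK$ is the strong limit of a bounded sequence of controls. To see this, extend it by zero to $\cH$, approximate it by Kaplansky's theorem, and apply $\mathbb E$. Strong convergence survives the average by dominated convergence.

(T4) For $A\in\fA$ and Hermitian $V\in\fA$, the operator $e^{itH}Ae^{-it(H+V)}$ lies in $\fA$ and is norm continuous in $t$. Local operators preserve the domain of $H$, and the vectors $A\Omega$ with $A$ local form a core. A channel with local Kraus operators changes the energy only through the terms $h_x$ that it touches.

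(T5) If $A\in\fA$ is gauge invariant, then $A_y\to\varphi_0(A)$ weakly as $|y|\to\infty$. Indeed, $A$ is even under fermion parity, so every weak limit point commutes with $\fA$ and is a scalar. In particular, $\|A_y\eta\|\to\|A\Omega\|\,\|\eta\|$ for every $\eta\in\cH$.

We also use Weyl's criterion. A number $\omega$ lies in $\ess(H_V)$ exactly when there are unit vectors $\psi_n\in\cK$ that tend weakly to zero and satisfy $\|(H_V-\omega)\psi_n\|\to0$.

\section{Spectral Functions}

\textbf{Neutral Sidebands.} We begin the proof of Theorem 1 with Eq.~(\ref{inc1}). Let $e\in\sigma(H_V)$, $\epsilon\in\cN$ and $\delta>0$. Choose a unit vector $\eta\in\cK$ with $\|(H_V-e)\eta\|<\delta$. The projection of $A\Omega$ onto $\cK_0$ is $\mathbb E(A)\Omega$. By (T4) there is therefore a local gauge-invariant $B$ with
\begin{equation}
\|B\Omega\|=1,\qquad\varphi_0(B)=0,\qquad\|(H-\epsilon)B\Omega\|<\delta .
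\end{equation}
Put $C=[H,B]-\epsilon B$. The vector $B_y\eta$ lies in $\cK$, and
\begin{equation}
(H_V-e-\epsilon)B_y\eta=C_y\eta+B_y(H_V-e)\eta+[V,B_y]\eta .
\end{equation}
Let $|y|\to\infty$. By (T5), $B_y\eta$ tends weakly to zero while its norm tends to one. The first two terms on the right have limiting norms below $\delta$, and the third vanishes because $V$ is quasi-local. Thus $e+\epsilon$ lies within $2\delta$ of the closed set $\ess(H_V)$. Since $\delta$ is arbitrary, Eq.~(\ref{inc1}) follows.

\textbf{Absence of Other Continua.} To prove Eq.~(\ref{inc2}), let $\omega\in\ess(H_V)$ with $\omega<\Sigma_V$. Take a Weyl sequence $\psi_n$ whose states converge to a state $\varphi$. Its energy tends to $\omega<\Sigma_V$, so $\varphi$ is not singular. Let $\rho\ne0$ be the trace-class operator that represents its normal part.

The local projectors that define $\cK$ have expectation one in $\varphi$, so $\rho$ is supported in $\cK$. Since $\|(e^{-itH_V}-e^{-it\omega})\psi_n\|\to0$, the state $\varphi$ is stationary under $H+V$. By (T1) its normal part is also stationary, so $\rho$ commutes with $e^{-itH_V}$. An eigenspace of $\rho$ with eigenvalue $p>0$ is then finite dimensional and invariant. It contains a unit vector $\xi\in\cK$ with
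\begin{equation}
H_V\xi=e\,\xi,\qquad\rho\ge p|\xi\rangle\langle\xi| .
\end{equation}

We now remove this bound state by a quasi-local operation. Choose a local $A$ with $c=\langle A\Omega|\xi\rangle\ne0$. Averaging $A$ over gauge transformations at $x\ne0$ does not change $c$, so we may assume that $A$ commutes with them. Then $B=P_0A^\dag$ maps $\cK$ into $\cK_0$. By (T4),
\begin{equation}
B_T=\frac1T\int_0^Tdt\;e^{itH}B\,e^{-it(H+V-e)}
\end{equation}
belongs to $\fA$, and $\langle\Omega|B_T|\xi\rangle=c$. Therefore, for every $T>0$,
\begin{equation}
\lim_n\|B_T\psi_n\|^2=\varphi(B_T^\dag B_T)\ge p\|B_T\xi\|^2\ge p|c|^2 .
\label{lower}
\end{equation}
On the other hand, the Weyl property gives
\begin{equation}
\big\|B_T\psi_n-g_T(H-\omega+e)B\psi_n\big\|\to0,\qquad g_T(s)=\frac{e^{isT}-1}{isT}.
\end{equation}
The vectors $B\psi_n$ lie in $\cK_0$, and their component along $\Omega$ tends to zero by weak convergence. Suppose that $\omega-e$ had distance $r>0$ from $\cN$. Then $\lim_n\|B_T\psi_n\|\le2\|B\|/(rT)$, which contradicts Eq.~(\ref{lower}) for large $T$. Hence $\omega-e\in\cN$.

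\textbf{Width of the Window.} Equations (\ref{inc1}) and (\ref{inc2}) give
\begin{equation}
\min\{E_V+\gamma,\Sigma_V\}\le\inf\ess(H_V)\le E_V+\gamma .
\end{equation}
It remains to show that $\inf\ess(H_V)\le\Sigma_V$. This is clear if $\Delta_V=0$. Otherwise take $E_V<r<\inf\ess(H_V)$. The spectral projector $\Pi$ of $H_V$ below $r$ has finite rank, and $H_V\ge r-(r-E_V)\Pi$. Let $\rho_n$ converge to a singular state, and take $F$ from Eq.~(\ref{sep}). The triangle inequality for the Hilbert--Schmidt norm gives
\begin{equation}
\sqrt{\tr\rho_n\Pi}\le\sqrt{\tr\rho_nF^2}+\delta\le\sqrt{\tr\rho_nF}+\delta .
\end{equation}
Letting $n\to\infty$ and then $\delta\to0$ shows that $\tr\rho_n\Pi\to0$. Thus $\Sigma_V\ge r$, and Theorem 1 is proved. $\square$

\section{Local Controls}

\textbf{Closing the Window.} We prove Theorem 2(a). If $I=\infty$ it follows from Eq.~(\ref{window}), so let $I<\infty$. The argument is modeled on Israel's construction of interactions with prescribed equilibrium properties~\cite{Israel}. We use Ekeland's principle~\cite{Ekeland} in the following form. If $\Phi\ge0$ is continuous on a real Banach space and $a>0$, there is a point $V$ with
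\begin{equation}
a\|V\|\le\Phi(0),\qquad\Phi(V+W)\ge\Phi(V)-a\|W\|\quad\text{for all }W.
\label{Ekeland}
\end{equation}

Let $v>I/2$. Choose $0<a<2$ and a sequence $\rho_n\to\varphi$ as in Eq.~(\ref{Sigma}), such that $\tr\rho_nH\to e$ and $e-E_0<av$. Average $\rho_n$ over gauge transformations at the origin. This preserves the energy, and the limit stays singular by (T1). We may thus assume $\varphi\circ\mathbb E=\varphi$. On the Banach space of controls define
\begin{equation}
\Phi(V)=e+\varphi(V)-E_V=\lim_n\tr\rho_n(H_V-E_V)\ge0 .
\end{equation}
Equation (\ref{Ekeland}) gives a control $V$ with $\|V\|<v$ such that
\begin{equation}
E_{V+sW}-E_V\le s\,[\varphi(W)+a]\qquad(s>0,\ \|W\|\le1).
\label{slope}
\end{equation}

Suppose that $\Delta_V>0$. Then $E_V$ is an isolated eigenvalue, and its projector $\Pi$ is gauge invariant and has finite rank. Take $F$ from Eq.~(\ref{sep}) and put $W=\mathbb E(2F-1)$. This control satisfies
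\begin{equation}
\|W\|\le1,\qquad\Pi W\Pi\ge(1-2\delta)\Pi,\qquad\varphi(W)\le-1+2\delta .
\end{equation}
First-order perturbation theory gives $E_{V+sW}-E_V\ge s(1-2\delta)-O(s^2)$. Together with Eq.~(\ref{slope}) this forces $a\ge2-4\delta$, which is false for small $\delta$. Hence $\Delta_V=0$.

We now derive Eq.~(\ref{master}). The definitions give $|I_V-I_W|\le2\|V-W\|$ and $I_V\ge0$. With Eq.~(\ref{window}), this proves that the left side is at least the right side. For the reverse inequality, take a control $V_*$ with $\|V_*\|\le I/2+\delta$ and $\Delta_{V_*}=0$. Equation (\ref{window}) and $\gamma>0$ imply $I_{V_*}=0$. If $v\ge\|V_*\|$ we are done. Otherwise $V=vV_*/\|V_*\|$ satisfies
\begin{equation}
I_V\le2(\|V_*\|-v)\le I-2v+2\delta .
\end{equation}
Letting $\delta\to0$ completes the proof. $\square$

\textbf{Visibility of the Spectrum.} We turn to Theorem 2(b). Let $L$ be a bounded open interval and $L'\subset L$ a closed interval, both with rational endpoints. For integers $k\ge1$ define
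\begin{align}
\mathcal U_{L,L'}&=\{V:\mu_V(L)>0\}\cup\{V:\sigma(H_V)\cap L'=\emptyset\},\\
\mathcal U_{L,L',k}&=\{V:\sigma(H_V)\cap L\text{ has at least $k$ points}\}\cup\{V:\ess(H_V)\cap L'=\emptyset\}.
\end{align}
These sets are open. Indeed, $\mu_V$ is weakly continuous in $V$, and adding $W$ moves $\sigma$ and $\ess$ by at most $\|W\|$. A control that lies in all of these countably many sets has both properties claimed in the theorem. It therefore suffices to show that each set is dense. We write $\cK=\mathbb C^m\otimes\mathcal M$, where $G_0(g)$ acts irreducibly on the first factor and gauge-invariant operators act on the second.

Suppose that a ball centered at $V$ misses $\mathcal U_{L,L'}$. Choose $f(\omega)=\int dt\,\hat f(t)e^{it\omega}$ in $C_c^\infty(L)$ with $f=1$ on $L'$. Then $f(H_V)\ne0$, but $f(H_V+sW)\psi=0$ for every control $W$ and small $s$. Differentiation at $s=0$ gives
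\begin{equation}
\int dt\,\hat f(t)\int_0^tdt'\;e^{i(t-t')H_V}We^{it'H_V}\psi=0 .
\end{equation}
By (T3) and dominated convergence, this holds for every bounded Hermitian $W$ on $\mathcal M$. Take $W=i[H_V,X]$, where $X$ is a finite-rank Hermitian operator on $\mathcal M$ with range in the domain of $H_V$. The integral equals $[f(H_V),X]\psi$, so $f(H_V)X\psi=0$. The vectors $G_0(g)X\psi$ span a dense subspace of $\cK$, and $f(H_V)$ commutes with $G_0(g)$. Hence $f(H_V)=0$, a contradiction.

Suppose next that an open ball misses $\mathcal U_{L,L',k}$. Choose $V$ in it with the largest number of spectral points in $L$; this number is less than $k$. One of these points, $e$, lies in the essential spectrum. It is isolated, so its projector $\Pi$ has infinite rank. By (T3) there is a control $W$ such that $\Pi W\Pi$ is not a multiple of $\Pi$. Near $e$, the spectrum of $H_V+sW$ agrees up to $O(s^2)$ with that of $e+s\Pi W\Pi$ on the range of $\Pi$. It thus has at least two points for small $s\ne0$. Each of the other spectral points in $L$ persists, which contradicts maximality. $\square$

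\section{Absence of Free Charges}

\textbf{One Dimension.} We prove Theorem 3(a) by cutting a finite piece out of a singular state. The piece carries away a fixed energy, and the remainder is still singular. This is impossible if the original state nearly minimized the energy among singular states. The cut is related to the stitching maps of Ref.~\cite{BDDF} and uses the flip of two copies familiar from split inclusions~\cite{DL}.

We need Matsui's theorem~\cite{Matsui}, which builds on Hastings' area law~\cite{Hastings}. Consider a ground state of a spin chain with bounded finite-range interactions. If zero is a simple isolated eigenvalue of its GNS Hamiltonian, then the state has the split property. For our pure vacuum this means $\cH=\cH_{\rm L}\otimes\cH_{\rm R}$, with the left and right half-chain algebras acting on the respective factors.

Add $\gamma\sum_x(1-P_x)$ to $H$, which does not change $I$. Then $H\ge\gamma(1-|\Omega\rangle\langle\Omega|)$ on all of $\cH$. Periodic ground states minimize the energy density~\cite{BR}, and the added term penalizes every periodic state that violates the Gauss law. So $\varphi_0$ is now the unique minimizer among all periodic states.

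Let $\Sigma_*\le\Sigma_0$ be defined as in Eq.~(\ref{Sigma}) with $V=0$, but with density matrices on all of $\cH$. Suppose that $\Sigma_*<\infty$. Choose $\rho_n\to\varphi$, with $\varphi$ singular and
\begin{equation}
\tr\rho_nH\to e<\Sigma_*+\gamma/4 .
\label{almost}
\end{equation}

\emph{Step 1: places to cut.} Let $H_\Lambda$ be the sum of the terms inside an interval $\Lambda$. Apply to $\rho_n$ the channel that discards $\Lambda$ and prepares the reduced vacuum state there. The resulting energy is nonnegative. By (T4), the limit $n\to\infty$ gives
\begin{equation}
\varphi(H_\Lambda)\le\varphi_0(H_\Lambda)+e+C,
\end{equation}
where $C$ bounds the boundary terms and is independent of $\Lambda$. Consider the translated states $\varphi^{(y)}(A)=\varphi(A_y)$. Every limit point of $N^{-1}\sum_{y=1}^N\varphi^{(y)}$ is periodic and has minimal energy density, so it equals $\varphi_0$.

Thus $\varphi_0$ lies in the closed convex hull of $\{\varphi^{(y)}:y\ge y_0\}$ for every $y_0$. Being pure, it is an extreme point of this hull. By Milman's converse to the Krein--Milman theorem, it lies in the closure of the set itself. The same holds on the left. We obtain $x_k\to-\infty$ and $y_k\to+\infty$ with
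\begin{equation}
\varphi^{(x_k)}\to\varphi_0,\qquad\varphi^{(y_k)}\to\varphi_0 .
\label{cuts}
\end{equation}

\emph{Step 2: a cut that preserves the vacuum.} Take two copies of the chain, with $\bH=H\otimes1+1\otimes H$ and $\bO=\Omega\otimes\Omega$. Let $S$ be the unitary that exchanges the two factors $\cH_{\rm R}$. Exchanging the right halves alters only the interaction terms that cross the cut. By irreducibility a dynamics fixes its generator up to a constant, so
\begin{equation}
\bH'=S\bH S=\bH+X
\end{equation}
with $X$ local. Kadison's transitivity theorem~\cite{Takesaki} gives a quasi-local unitary $w_0$ with $w_0S\bO=\bO$. To control its energy cost we smooth it:
\begin{equation}
q=\frac1T\int_0^Tdt\;e^{it\bH}w_0e^{-it\bH'},\qquad
[\bH,q]=\frac{e^{iT\bH}w_0e^{-iT\bH'}-w_0}{iT}+qX .
\end{equation}
Both operators are quasi-local, and $q$ is invertible for small $T$. Since $\bH'S\bO=0$, we have $qS\bO=\bO$ and $q^\dag\bO=S\bO$. The unitary $w=q(q^\dag q)^{-1/2}$ therefore satisfies $wS\bO=\bO$. Writing the inverse square root as a contour integral of resolvents shows that $[\bH,w]$ is quasi-local too. Hence $U=wS$ obeys
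\begin{equation}
U\bO=\bO,\qquad U^\dag\bH U=\bH+Y,\qquad U\bH U^\dag=\bH+Y',
\end{equation}
with quasi-local $Y$ and $Y'$. The first identity implies $Y\bO=Y'\bO=0$.

\emph{Step 3: extracting the middle.} Put $R_k=U_{y_k}^\dag U_{x_k}$. Up to a phase, $S_{y_k}S_{x_k}$ is the exchange of the two copies on the finite interval between the cuts. Conjugation by $S$ preserves quasi-locality, so $R_k$ is quasi-local. Moreover,
\begin{equation}
R_k^\dag\bH R_k=\bH+Z_k,\qquad Z_k=Y_{x_k}+U_{x_k}^\dag Y'_{y_k}U_{x_k}.
\end{equation}
As $k\to\infty$, the last term approaches in norm the operator $Y'_{y_k}$ with its two copies exchanged. The exchange preserves the doubled vacuum, so Eq.~(\ref{cuts}) gives $(\varphi\otimes\varphi_0)(Z_k)\to0$.

Fix $k$. Let $\sigma_n$ and $\sigma_n'$ be the reduced states of $R_k(\rho_n\otimes|\Omega\rangle\langle\Omega|)R_k^\dag$ on the first and second copy. Then
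\begin{equation}
\lim_n\big(\tr\sigma_nH+\tr\sigma_n'H\big)=e+(\varphi\otimes\varphi_0)(Z_k).
\label{balance}
\end{equation}
The states $\sigma_n$ converge to $A\mapsto(\varphi\otimes\varphi_0)(R_k^\dag(A\otimes1)R_k)$. This is a vector state in a multiple of the GNS representation of $\varphi$, so it is singular by (T1). Consequently $\liminf_n\tr\sigma_nH\ge\Sigma_*$.

For the second copy, use (T2) to fix a local $0\le F\le1$ with $\varphi_0(F)-\varphi(F)>1/2$. As the cuts recede, $R_k^\dag(1\otimes F)R_k\to F\otimes1$ in norm. For large $k$ and then large $n$, the trace distance between $\sigma_n'$ and the vacuum therefore exceeds $1/2$. That distance is at most $(1-\langle\Omega|\sigma_n'|\Omega\rangle)^{1/2}$, so the gap gives $\tr\sigma_n'H\ge\gamma/4$.

Letting $k\to\infty$ in Eq.~(\ref{balance}) yields $e\ge\Sigma_*+\gamma/4$. This contradicts Eq.~(\ref{almost}), so $\Sigma_*=\infty$ and $I=\infty$. $\square$

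\textbf{Strong Coupling.} For Theorem 3(b), normalize the gap of $H^{(0)}$ to one. Let $\nu_x$ project onto the excited states of $H^{(0)}$ in the unit cell $x$. We use two published results on tori of large side $\ell$.

The first is gap stability~\cite{MZ}, whose hypotheses hold trivially for an on-site Hamiltonian with a nondegenerate ground state. Let $f$ decay faster than every power. There is $J_0>0$ such that the ground state stays nondegenerate, with gap at least $1/2$, under any perturbation $\sum_{x,r}W_{x,r}$ with $\|W_{x,r}\|\le J_0f(r)$. Here $W_{x,r}$ is supported within distance $r$ of $x$.

The second is the spectral flow~\cite{BMNS}. Along a uniformly gapped smooth path of finite-range Hamiltonians, the ground states at the two ends are related by a unitary $U_\ell$. Conjugation by $U_\ell$ or $U_\ell^\dag$ gives each local operator tails that decay faster than every power. The bounds are uniform in $\ell$ and depend only on bounds for the gap, range and strength of the path.

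Apply these results to $H^{(0)}+sH^{(1)}$ with $0\le s\le1$. The ground state $\Omega_\ell$ at $s=1$ obeys the Gauss law by continuity. Call its energy $e_\ell$. It is annihilated by all $\tilde\nu_x=U_\ell\nu_xU_\ell^\dag$, whose tails have a bound that is uniform for small $H^{(1)}$. After decreasing the allowed size of $H^{(1)}$, stability therefore applies also to
\begin{equation}
H_\ell-c\sum_x\tilde\nu_x,\qquad0\le c\le c_0,
\end{equation}
where $c_0>0$ is independent of $\ell$. The vector $\Omega_\ell$ is an eigenvector with eigenvalue $e_\ell$ for every $c$. The ground level stays simple and gapped, so $\Omega_\ell$ remains the ground state. Thus $H_\ell-e_\ell\ge c_0\sum_x\tilde\nu_x$.

The tail bounds and the finite local dimension give a subsequence along which conjugation by $U_\ell$ and by $U_\ell^\dag$ converge in norm on all local operators. The limits are an automorphism $\alpha$ and its inverse. The state $\varphi_0\circ\alpha$ is the product ground state of $H^{(0)}$, so $\varphi_0$ is pure. Taking the limit of the inequality on vectors $A\Omega_\ell$, with $A$ local, gives
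\begin{equation}
H\ge c_0\sum_x\alpha(\nu_x).
\end{equation}
In particular, the vacuum is gapped.

Any limit $\varphi$ of states of bounded energy now satisfies $\sum_x\varphi(\alpha(\nu_x))<\infty$. Choose $r$ so that the sum over $|x|>r$ is less than one. In the GNS representation of $\varphi$, the commuting projectors $\alpha(\nu_x)$ with $|x|>r$ then have a common null vector. Its state, composed with $\alpha$, equals the pure product state outside a finite ball. That vector state is therefore normal, and $\varphi$ is not singular by (T1). Hence $I=\infty$. $\square$

\section{Quantum Link Model}

\textbf{Degenerate Vacua.} We first prove the converse of Theorem 3(a) for Eq.~(\ref{QLM}). Suppose that a second periodic state $\tilde\varphi\ne\varphi_0$ obeys the Gauss law and has the same energy density. These minimizers form a closed face of the periodic states, so we may take $\tilde\varphi$ ergodic. Replace the vacuum on $[1,n]$ by the reduced state of $\tilde\varphi$. The energy cost is bounded in $n$, and the Gauss law can fail only at the two ends.

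Near each end, reset a few links to $\downarrow$ and reset the adjacent occupations to the values required by $Q_j=0$. This is possible because each of these sites then has a $\downarrow$ link. Near the origin, further set the link $(-1,0)$ to $\uparrow$ and $n_{-1}=0$, which produces $Q_0=1$. These local channels give density matrices on $\cK$ with bounded energy.

Their limit agrees with $\tilde\varphi$ far to the right. Take a local $A$ with $\tilde\varphi(A)\ne\varphi_0(A)$. By ergodicity, $N^{-1}\sum_{y=1}^NA_y$ converges strongly to $\tilde\varphi(A)$ in the representation of the limit state. In the vacuum representation it converges to $\varphi_0(A)$. The two representations are thus disjoint, and $I<\infty$. $\square$

\textbf{Heavy-Mass Limit.} To prove Theorem 4, set $M=1$ and $J=\epsilon$, so that $\Gamma=\epsilon^2/2$. Write $N=\sum_jn_j$, $T_+=\sum_j\Psi_{j+1}^\dag S^-_{j,j+1}\Psi_j^\dag$ and $T_-=T_+^\dag$. Let $\beta$ be the Schrieffer--Wolff automorphism given by conjugation with $\exp[\epsilon(T_+-T_-)/2]$. It preserves periodicity and every $Q_j$. From $[N,T_\pm]=\pm2T_\pm$ we obtain
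\begin{equation}
\beta(H)=N+\Gamma D+R,\qquad
D=[T_+,T_-]+\kappa\sum_j(-1)^jS^z_{j,j+1}+(b-1)\sum_jQ_jn_j .
\end{equation}
The remainder $R$ collects the nested commutators of order $m\ge3$ in $\epsilon$. They have range $O(m)$ and norm at most $(C\epsilon)^m$ per site. Also $\beta(\Psi_0)=\Psi_0+O(\epsilon)$.

The state $\varphi'=\varphi_0\circ\beta^{-1}$ minimizes the energy density of $\beta(H)$ among period-two states that obey the Gauss law. Compare it with the empty N\'eel state $\varphi_{\rm N}$ whose links $(2j,2j+1)$ are $\downarrow$. With bars denoting densities,
\begin{equation}
\varphi'(\bar N)+\Gamma\varphi'(\bar D)\le\Gamma\varphi_{\rm N}(\bar D)+O(\epsilon^3).
\end{equation}
Every limit point of $\varphi'$ as $\epsilon\to0$ thus has no particles. By the Gauss law it is a mixture of the two N\'eel states. Since $\varphi'(\bar N)\ge0$, its value of $\bar D$ is at most $\varphi_{\rm N}(\bar D)$. For $\kappa>0$ this selects $\varphi_{\rm N}$. For $\kappa=0$, reflection about the origin exchanges the two N\'eel states and preserves $D$ and $\Psi_0$, so both give the same correlation function below.

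The operator $N$ is on-site and commutes with $D$. In the interaction picture of $N$, and in the time $s=\Gamma t$, the generator is $D$ plus an exponentially decaying interaction of strength $O(\epsilon)$. Duhamel's formula and the Lieb--Robinson bound for $D$~\cite{LR,BR} give
\begin{equation}
\big\|e^{it}\,e^{it\beta(H)}\Psi_0e^{-it\beta(H)}-e^{isD}\Psi_0e^{-isD}\big\|\le C(s)|\epsilon| .
\end{equation}
Consequently, for each fixed $s$,
\begin{equation}
e^{it}\varphi_0\big(\Psi_0(t)\Psi_0^\dag\big)\longrightarrow\varphi_{\rm N}\big(e^{isD}\Psi_0e^{-isD}\Psi_0^\dag\big).
\label{limit}
\end{equation}

\textbf{Line Shape.} Let $|0\rangle$ be the N\'eel configuration with a particle added at the origin. Let $|k\rangle$ have the particle at $2k$ instead, with all links between $0$ and $2k$ reversed. The operator $T_-$ annihilates these states and the N\'eel state, so $[T_+,T_-]$ acts on them as $-T_-T_+$.

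Creating a pair next to the particle, and then annihilating the particle with its new neighbor, sends $|k\rangle$ to $|k\pm1\rangle$ with amplitude $-1$. From $|0\rangle$ only the move to the right is allowed, because the link $(-2,-1)$ is $\downarrow$. Creating and annihilating the same pair contributes $-1$ for each $\uparrow$ link with empty ends. Relative to the N\'eel state, $|0\rangle$ has one fewer such link, and $|k\rangle$ with $k\ge1$ has equally many. The term $(b-1)Q_0n_0$ acts only on $|0\rangle$, and the $2k$ reversed links cost $2\kappa k$.

So $D$, measured from its N\'eel eigenvalue, acts as the operator $h$ of Eq.~(\ref{heff}). The right side of Eq.~(\ref{limit}) equals $\langle0|e^{-ish}|0\rangle$, and L\'evy's continuity theorem gives weak convergence of the spectra.

For $\kappa>0$ the potential diverges, so $h$ has compact resolvent and discrete spectrum. For $\kappa=0$, eliminating the sites $k\ge1$ gives
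\begin{equation}
\langle0|(z-h)^{-1}|0\rangle=\frac1{z-b-g(z)},\qquad g(z)=\frac{z-\sqrt{z^2-4}}2,
\end{equation}
with the branch $g(z)\sim1/z$ at infinity. The imaginary part on $(-2,2)$ yields Eq.~(\ref{shape}). Since $z=g+1/g$, a pole requires $g=1/b$ with $|g|<1$. It exists exactly when $|b|>1$, lies at $z=b+1/b$, and has residue $1-b^{-2}$. $\square$

\end{widetext}

\begin{thebibliography}{99}
\bibitem{Yang} B. Yang \textit{et al.}, Nature \textbf{587}, 392 (2020).
\bibitem{Zhang} W.-Y. Zhang \textit{et al.}, Nat. Phys. \textbf{21}, 155 (2025).
\bibitem{Meth} M. Meth \textit{et al.}, Nat. Phys. \textbf{21}, 570 (2025).
\bibitem{QZ} H.-Y. Qi and W. Zheng, arXiv:2307.08193.
\bibitem{BF} J. Bricmont and J. Fr\"ohlich, Phys. Lett. B \textbf{122}, 73 (1983).
\bibitem{Forsstrom} M. P. Forsstr\"om, arXiv:2409.20085; arXiv:2504.10909.
\bibitem{FM} K. Fredenhagen and M. Marcu, Commun. Math. Phys. \textbf{92}, 81 (1983); Phys. Rev. Lett. \textbf{56}, 223 (1986).
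\bibitem{HTW} J. Henheik, S. Teufel, and T. Wessel, Lett. Math. Phys. \textbf{112}, 9 (2022).
\bibitem{BDDF} S. Bachmann, W. De Roeck, B. Donvil, and M. Fraas, Quantum \textbf{6}, 793 (2022), arXiv:2110.11194.
\bibitem{RS} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics IV} (Academic Press, 1978).
\bibitem{DG} J. Derezi\'nski and C. G\'erard, Rev. Math. Phys. \textbf{11}, 383 (1999).
\bibitem{WN} G. Wagner and T. Neupert, Phys. Rev. Res. \textbf{8}, 013263 (2026).
\bibitem{Mueger} M. M\"uger, Rev. Math. Phys. \textbf{10}, 1147 (1998).
\bibitem{SL} F. M. Surace and A. Lerose, arXiv:2011.10583.
\bibitem{FS} E. Fradkin and S. H. Shenker, Phys. Rev. D \textbf{19}, 3682 (1979).
\bibitem{BR} O. Bratteli and D. W. Robinson, \textit{Operator Algebras and Quantum Statistical Mechanics}, Vols. 1 and 2, 2nd ed. (Springer, 1987 and 1997).
\bibitem{Takesaki} M. Takesaki, \textit{Theory of Operator Algebras I} (Springer, 1979).
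\bibitem{Israel} R. B. Israel, Commun. Math. Phys. \textbf{43}, 59 (1975).
\bibitem{Ekeland} I. Ekeland, J. Math. Anal. Appl. \textbf{47}, 324 (1974).
\bibitem{DL} C. D'Antoni and R. Longo, J. Funct. Anal. \textbf{51}, 361 (1983).
\bibitem{Matsui} T. Matsui, Rev. Math. Phys. \textbf{25}, 1350017 (2013), arXiv:1109.5778.
\bibitem{Hastings} M. B. Hastings, J. Stat. Mech. P08024 (2007).
\bibitem{MZ} S. Michalakis and J. P. Zwolak, Commun. Math. Phys. \textbf{322}, 277 (2013), Theorem 1.
\bibitem{BMNS} S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. \textbf{309}, 835 (2012).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\end{thebibliography}

\end{document}
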